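# Prescribing the stable norm with one bump function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babenko and Balacheff proved that, on a closed manifold of dimension at least three, every symmetric polytope with nonempty interior and rational vertex directions is the stable unit ball of a metric in any given conformal class. We give a one-page proof that uses only lengths of curves and the triangle inequality. The conformal factor is made of one arbitrary bump function and one constant for each pair of opposite vertices. The method also shows that the factor can be taken in any uniformly dense vector space of smooth functions. In particular, it can be real-analytic.

## 1. Introduction

Let $(M,g)$ be a closed connected smooth Riemannian manifold. Paths are piecewise smooth, and $L(c)$ is the length of a path $c$. The class of a loop $c$ in $H_1(M;\mathbb R)$ is written $[c]$. The *stable norm* [F, G] is the norm on $H_1(M;\mathbb R)$ given on integral classes by

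$$\|v\|_g=\lim_{n\to\infty}\frac1n\inf\{L(c):[c]=nv\}.$$

Iterating a loop shows that $\|[c]\|_g\le L(c)$. A vector has *rational direction* if it is a real multiple of an integral class.

**Theorem 1** (Babenko–Balacheff [BB, Théorème B]). *Suppose that $\dim M\ge3$ and $b_1(M)\ge1$. Let $K\subset H_1(M;\mathbb R)$ be a convex polytope with $K=-K$, with nonempty interior, and whose vertices have rational directions. Then there is a smooth function $f>0$ such that $K$ is the unit ball of the stable norm of $f^2g$.*

### Previous proofs

All the constructions, including ours, start from Hedlund's idea [He], developed by Bangert [Ba]: make travel cheap in thin tubes around disjoint loops $\gamma_i$ that represent the vertex directions. Related constructions appear in [A, BM].

* **Babenko and Balacheff [BB]** compute in semi-geodesic coordinates to make the projection of each tube onto $\gamma_i$ distance non-increasing. They then build an auxiliary Riemannian polyhedron from the Jacobi torus. They pull its metric back by simplicial approximation, smooth it, and compare the result with a metric conformal to $g$.
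* **Jotz [J]** gave the simplest proof of the full theorem that I know of. For each face of $K$, she uses de Rham's theorem and the abelian cover to construct a closed $1$-form. Near each $\gamma_i$ this form is a multiple of $ds_i$, where $s_i$ is the semi-geodesic coordinate along $\gamma_i$. She then builds the conformal factor from the functions $|ds_i|$, so that the forms calibrate the loops.
* **Jing, Tran and Yu [JTY]** gave a short proof for the flat torus, where the $\gamma_i$ can be taken straight. It uses the Hamilton–Jacobi cell problem, with test functions in the role of Jotz's forms.

### What is new

Each of these proofs makes $\gamma_i$ itself minimizing and certifies this by a sharp pointwise inequality. The theorem does not require that. The classes of the loops in one tube lie on a line, and a norm on a line is a single number, so one adjustable constant per tube is enough.

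We therefore lower the metric in each tube as far as the loops *in that tube* allow, without finding out which curves minimize. One cut-and-paste inequality then handles all other loops.

| | Jotz [J] | This proof |
|---|---|---|
| Geometry of a tube | normal exponential map and the coordinate $s_i$ | distance to $\gamma_i$ |
| Auxiliary objects | an adapted closed form for each face of $K$ | none |
| Conformal factor | fitted to the norms of the $ds_i$ and of these forms | any bump function, and one constant per tube |
| Lower bound on length | calibration | triangle inequality |

Besides the definition of the stable norm, we use two textbook facts [Hi, Chapters 2 and 4], which [BB] and [J] also use:

1. In dimension at least three, finitely many loops can be homotoped to disjoint smoothly embedded loops.
2. A smoothly embedded loop is a deformation retract of a neighbourhood of itself.

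Since no pointwise equality has to be arranged, the argument survives uniform approximation. This gives a stronger statement, which to my knowledge is new.

**Theorem 2.** *In Theorem 1, $f$ can be chosen in any prescribed linear subspace $\mathcal A\subset C^\infty(M)$ that is uniformly dense in $C^0(M)$.*

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are not needed for it.

## 2. Proof of Theorem 1

Let $N$ be the norm with unit ball $K$. Write the vertices of $K$ as $\pm v_i/N(v_i)$, $1\le i\le k$, with $v_i$ integral. For a function $f$, put $L_f(c)=\int_c f\,ds$. When $f>0$, this is the length of $c$ for $f^2g$. Call a loop $c$ **$f$-short** if

$$L_f(c)<N[c].$$

**Set-up.** Represent the $v_i$ by disjoint embedded loops $\gamma_i$, with union $\Gamma$. Choose $\delta>0$ so small that the tubes

$$U_i=\{x:d(x,\gamma_i)<3\delta\}$$

are disjoint and every loop in $U_i$ has class in $\mathbb Zv_i$. Put

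$$V=\{x:d(x,\Gamma)\le\delta\},\qquad D=2\delta+\max_iL(\gamma_i),\qquad \varepsilon=\frac{\delta}{4D}\le\frac18 .$$

Multiplying $f$ by a positive constant multiplies the stable norm by that constant. We may therefore replace $N$ by a small multiple of itself and assume $N\le\varepsilon\|\cdot\|_g$. Then

$$N[c]\le\varepsilon L(c)\quad\text{for every loop }c.\tag{1}$$

**Step 1: the conformal factor.** Take any smooth $\varphi:M\to[0,1]$ with $\varphi=0$ on $\Gamma$ and $\varphi=1$ off $V$. For $0\le a\le\varepsilon$, put

$$f_a=\varphi+a(1-\varphi),\qquad\text{so that } a\le f_a\le1 .$$

Consider the set of those $a\in[0,\varepsilon]$ for which $U_i$ contains no $f_a$-short loop. It is closed, since each loop imposes a closed condition on $a$. It contains $\varepsilon$, by (1). It does not contain $0$, since $L_{f_0}(\gamma_i)=0$. Let $a_i>0$ be its least element.

Define $f=f_{a_i}$ on $U_i$ and $f=1$ off $V$. This function is smooth and positive, and no tube contains an $f$-short loop. With room to spare, it satisfies

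$$f\le1\ \text{ on }M,\qquad f\le2\varepsilon\ \text{ on }\Gamma,\qquad f\ge\tfrac78\ \text{ off }V.\tag{2}$$

**Step 2: cut and paste.** *If a smooth $f>0$ satisfies (2) and no tube contains an $f$-short loop, then no loop is $f$-short.*

A loop that misses $V$ is not $f$-short, by (1) and (2). So let $c$ be a loop that meets $V$ and is not contained in $U=\bigcup U_i$.

Consider the maximal open arcs of $c$ outside $V$. Those that leave $U$ have length at least $4\delta$, because along them $d(\cdot,\Gamma)$ goes from $\delta$ to $3\delta$ and back. Hence there are finitely many of these, say $\beta_1,\dots,\beta_n$, and

$$c=\alpha_1\beta_1\cdots\alpha_n\beta_n .$$

Each remaining arc $\alpha_j$, possibly a point, lies in a single tube $U_i$ and has both ends at distance $\delta$ from $\gamma_i$.

Join the start of $\alpha_j$ to its end by a path $\sigma_j$ in $U_i$ consisting of a shortest path to $\gamma_i$, an arc of $\gamma_i$, and a shortest path out. Then $L(\sigma_j)\le D$, and $L_f(\sigma_j)\le2\delta+2\varepsilon D$ by (2). Hence

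$$L_f(\sigma_j)+\varepsilon L(\sigma_j)\le 2\delta+3\varepsilon D\le3\delta\le\tfrac34L(\beta_j).\tag{3}$$

In homology,

$$[c]=\sum_j[\alpha_j\sigma_j^{-1}]+[\sigma_1\beta_1\cdots\sigma_n\beta_n].$$

The loops $\alpha_j\sigma_j^{-1}$ lie in tubes, so they are not $f$-short. Apply (1) to the last loop, and then use (3), $\varepsilon\le\frac18$ and (2):

$$
\begin{aligned}
N[c]&\le\sum_j\Big(L_f(\alpha_j)+L_f(\sigma_j)+\varepsilon L(\sigma_j)+\varepsilon L(\beta_j)\Big)\\
&\le\sum_j\Big(L_f(\alpha_j)+\tfrac78L(\beta_j)\Big)\ \le\ L_f(c).
\end{aligned}
$$

**Step 3: the unit ball.** Let $f$ be the function of Step 1. Let $\|\cdot\|$ be the stable norm of $f^2g$, and $B$ its unit ball. By Step 2, $N\le\|\cdot\|$ on integral classes, hence everywhere by homogeneity and continuity. Thus $B\subset K$.

Fix $i$ and $0<t<1$. By minimality of $a_i$, some loop $c$ in $U_i$ is $f_{ta_i}$-short. It is also $tf$-short, since $f_{ta_i}\ge tf$ on $U_i$. Therefore

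$$t\,\|[c]\|\le t\,L_f(c)<N[c].\tag{4}$$

The class $[c]$ is a multiple of $v_i$, and it is nonzero by (4). So $t\|v_i\|<N(v_i)$, and letting $t\to1$ gives $\|v_i\|\le N(v_i)$. The convex set $B$ thus contains every vertex of $K$, and $B=K$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Keep the set-up of Section 2 and the function $\varphi$. The rescaling of $N$ is still allowed, because $\mathcal A$ is a vector space. The only change is that the $k$ constants are now chosen together.

Let $\chi_i$ equal $1-\varphi$ on $U_i$ and $0$ elsewhere. Put

$$\mu=\min_i\frac{N(v_i)}{L(\gamma_i)}\in(0,\varepsilon],\qquad Q=[\mu/2,\,2\varepsilon]^k,\qquad F_a=\varphi+\sum_ia_i\chi_i\quad(a\in Q).$$

Then $\min_ia_i\le F_a\le1$. Moreover $F_a=a_i$ on $\gamma_i$, and $F_a=1$ off $V$.

Any continuous function $h$ can be uniformly approximated from below by elements of $\mathcal A$: approximate $h-\eta$ to within $\eta$. Choose $\psi\le\varphi$ and $\psi_i\le\chi_i$ in $\mathcal A$, so close to $\varphi$ and $\chi_i$ that

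$$G_a:=\psi+\sum_ia_i\psi_i\quad\text{satisfies}\quad F_a-\frac\mu4\le G_a\le F_a\quad\text{for all }a\in Q.$$

Every $G_a$ belongs to $\mathcal A$, is at least $\mu/4$, and satisfies (2).

Let $S$ be the compact set of those $a\in Q$ for which no loop is $G_a$-short. It contains $(2\varepsilon,\dots,2\varepsilon)$ by (1), since $G_a\ge\varepsilon$ for that choice. Take $a\in S$ minimizing $\sum a_i$, and put $f=G_a$. As before, the stable unit ball $B$ of $f^2g$ lies in $K$.

Fix $i$. We have $N(v_i)\le L_f(\gamma_i)\le a_iL(\gamma_i)$, so $a_i\ge\mu$. For $0<s<\mu/4$, lowering $a_i$ by $s$ therefore gives a point of $Q\setminus S$. So there is an $(f-s\psi_i)$-short loop. By Step 2, there is such a loop $c$ inside some tube $U_j$.

If $j\ne i$, then $\psi_i\le0$ on $U_j$, and $c$ would be $f$-short, which is impossible. Hence $c$ lies in $U_i$. Finally,

$$f-s\psi_i\ge f-s\ge tf,\qquad\text{where } t=1-4s/\mu .$$

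So (4) holds. Letting $s\to0$ gives $\|v_i\|\le N(v_i)$ as in Step 3, and $B=K$. $\qquad\blacksquare$

**Examples.** By the Stone–Weierstrass theorem, $f$ can be a trigonometric polynomial when $M=\mathbb R^m/\mathbb Z^m$. It can be the restriction of a polynomial when $M$ is a submanifold of a Euclidean space. Every closed real-analytic manifold embeds analytically in a Euclidean space [M]. So if $(M,g)$ is real-analytic, then $K$ is the stable unit ball of a real-analytic metric conformal to $g$.

## 4. The other statements of [BB]

For completeness we prove the remaining results of [BB]. No novelty is claimed in this section.

**Approximation of norms** [BB, Corollaire B]. Let $\|\cdot\|$ be any norm on $H_1(M;\mathbb R)$, with unit ball $B_0$, and let $\eta>0$. Rational directions are dense, so some polytope $K$ as in Theorem 1 satisfies $(1+\eta)^{-1}B_0\subset K\subset B_0$. The resulting metric has

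$$\|\cdot\|\le\|\cdot\|_{f^2g}\le(1+\eta)\|\cdot\|.$$

**Graphs** [BB, Théorème A and Corollaire A]. Let $G$ be a finite connected graph with edge lengths $w(e)>0$ and first Betti number $b\ge1$. Identify $H_1(G;\mathbb R)$ with the space of real cycles $u=\sum u_e\,e$, and put $|u|=\sum w(e)|u_e|$.

*The stable unit ball $B$ is the convex hull $P$ of the vectors $C/|C|$, where $C$ runs over the oriented simple circuits. It has at most $2(2^b-1)$ vertices.*

*Proof.* A circuit $C$ is a loop of length $|C|$, and any loop in the class $u$ has length at least $|u|$. Hence $P\subset B\subset\{u:|u|\le1\}$.

The remaining inclusion is the classical decomposition of a flow into circuits. Given a cycle $u\ne0$, orient the edges so that all $u_e\ge0$. Inflow equals outflow at every vertex, so following edges with $u_e>0$ produces an oriented simple circuit $C$. Let $\lambda=\min_{e\in C}u_e$. Then $u-\lambda C$ has smaller support than $u$, and $|u|=|u-\lambda C|+\lambda|C|$. By induction, $u=\sum\lambda_jC_j$ with $\lambda_j>0$ and $\sum\lambda_j|C_j|=|u|$. Since $0\in P$, it follows that $u\in P$ whenever $|u|\le1$.

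Finally, a simple circuit is determined up to orientation by its nonzero class in $H_1(G;\mathbb Z/2)$. This gives the bound on the number of vertices. $\blacksquare$
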